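\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\haf}{haf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\pc}{pc}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\detn}{\mathrm{det}_n}

\begin{document}

\title{{\bf The Determinant Is a Linear-Size Projection of the Permanent
Only in Positive Characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Valiant's completeness theorem, the $n\times n$ determinant is the permanent
of an $m\times m$ matrix whose entries are variables and constants.
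We decide, for every field, whether one can take $m=O(n)$.
In characteristic $0$ the answer is no: we prove
$m=\Omega\big(n(\log n/\log\log n)^{1/4}\big)$.
If each variable occurs at most $r$ times, for a fixed $r$, then
$m\ge n^{1+\Omega(1/r^2)}$.
In characteristic $p>0$ the answer is yes, and $m\le 5pn$ suffices.
The same dichotomy holds for the Hamiltonian cycle polynomial in every
characteristic other than $2$.
The lower bounds combine differential identities for perfect matchings with
a decomposition of the variables into spread pieces.
\end{abstract}

\section{Introduction}

The determinant and the permanent have the same monomials and differ only in
signs. P\'olya~\cite{Polya} and Szeg\H{o}~\cite{Szego} observed that for $n\ge3$
this difference cannot be repaired by changing the signs of entries, and Marcus
and Minc~\cite{MM} showed that no linear substitution repairs it.
Valiant~\cite{Val} allowed the matrix to grow. A polynomial is a
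\emph{projection} of another one if it is obtained by replacing each variable
with a variable or a constant. In characteristic other than $2$, every
polynomial is a projection of a large enough determinant and of a large enough
permanent. So there are two problems: how large a determinant is needed for the
permanent, and how large a permanent is needed for the determinant?

The first problem has received most of the attention. Mignon and
Ressayre~\cite{MR} proved a quadratic lower bound in characteristic $0$, and
Cai, Chen and Li~\cite{CCL} extended it to odd characteristic. Cubic lower
bounds were obtained in recent preprints~\cite{OAI,Shesh}. These bounds allow
affine entries. For projections, Hrube\v{s} and Joglekar~\cite{HJ} showed that
some variable must occur $\Omega(\sqrt n/\log n)$ times.

This paper is about the second problem. Write $\pc(f)$ for the least $m$ such
that $f$ is a projection of the $m\times m$ permanent. The permanent is
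VNP-complete, so $\pc(\detn)$ is polynomially bounded. As the determinant is
thought to be much the easier polynomial, one may expect a constant factor to be
enough. Indeed Agrawal's survey~\cite{Agr} asserts in passing that a matrix of
order $O(n)$ suffices. This would have a striking consequence. By Ryser's
formula~\cite{Ryser}, the determinant would be a sum of $2^{O(n)}$ products of
$n$ linear forms, while the published formulas in characteristic $0$ have
superexponentially many terms~\cite{HGJ,JCK}.

The same question arises for the Hamiltonian cycle polynomial $\HC_n$, the other
classical VNP-complete family. Grochow~\cite{Gro} proved that a \emph{monotone}
projection from the permanent to $\HC_n$ has exponential size. When cancellation
is allowed, we know of no earlier superlinear lower bound for either $\detn$ or
$\HC_n$. The usual invariants do not help with the determinant. It has as many
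partial derivatives as the permanent, and on its zero set its Hessian has the
smaller rank.

We show that the answer depends on the field. In characteristic $0$,
\[
\pc(\detn)=\Omega\Big(n\Big(\frac{\log n}{\log\log n}\Big)^{1/4}\Big).
\]
The constants in the matrix are arbitrary field elements, and no symmetry is
assumed. The bound also holds for $\HC_n$, and it remains true when the permanent
is replaced by the hafnian, which counts perfect matchings in general graphs.
Thus Valiant's reduction to the permanent cannot be made to have linear size,
even for a polynomial as easy as the determinant. If every variable occurs at most $r$ times, the
order exceeds $n^{1+1/(21r^2)}/(112r)$. In characteristic $p>0$, on the other
hand,
\[
\sqrt{(p-1)/2}\;n\ \le\ \pc(\detn)\ \le\ 5pn
\]
for all large $n$. In the appendix we prove that
$\pc(\detn)\le n^{3/2}(\log n)^{O(1)}$ over every field.

Two questions are left open. We do not determine the growth of $\pc(\detn)$ in
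characteristic $0$ between these bounds. Also, although our argument permits
sparse affine entries with few distinct coefficients, it does not cover arbitrary
affine entries.

Here is the idea of the lower bound. To each variable we attach a quadratic form
that records where it occurs. Polynomial relations among these forms give
differential equations for the permanent, whatever the constant entries are. If
each row and each column of the determinant owns a bounded number of nodes, a
pigeonhole argument finds a singular $h\times h$ submatrix of the matrix of
forms. The resulting equation holds for the determinant only if $h!=0$. This is
where the characteristic enters. In general, nodes are shared by unrelated
variables, and there may be no singular submatrix. We then choose a random set
$R$ of nodes, and find more than $|R|$ disjoint submatrices that become singular
when $R$ is deleted. A perfect matching uses each node only once, so the product
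of the corresponding minors is again a relation.

Some of the tools are borrowed. The description of partial derivatives by an
algebra with square-zero generators is standard in apolarity; see
Shafiei~\cite{Sha}. Our decomposition adapts the maximal-link argument for spread
families~\cite{ALWZ,KZ} and the density-restoring partitions of~\cite{GPW}. The
upper bounds use Valiant's method of coupling arcs~\cite{Val,Bur}. Counting
colorings modulo a prime in order to control cycles is the principle of
Cut\&Count~\cite{Cyg}, and short formulas for the determinant in positive
characteristic appear in~\cite{HGJ}.

Section 2 fixes notation and proves the differential identities. Section 3
defines degenerate grids and pieces. Section 4 presents the method for block
matrices, where no randomness is needed. The general lower bounds are in Section
5, and the construction in positive characteristic is in Section 6.

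\section{Background and Notations}

\subsection{Background}

We work over a field $\F$ and write $[n]=\{1,\dots,n\}$. Let $X=(x_{ij})$ be an
$n\times n$ matrix of variables, and $\detn=\det X$. A \emph{position} is a pair
$e=(i,j)\in[n]^2$, and $\partial_e=\partial/\partial x_e$. A \emph{line} is a row
or a column of $[n]^2$. An \emph{$h$-grid} is a set $I\times J\subseteq[n]^2$ with
$|I|=|J|=h$. Grids are \emph{disjoint} if no two of them meet a common line. The
Hamiltonian cycle polynomial is $\HC_n=\sum_\pi\prod_i x_{i\pi(i)}$, where $\pi$
ranges over the $n$-cycles.

Let $B$ be a symmetric $M\times M$ matrix. We call the elements of $[M]$
\emph{nodes}. The hafnian $\haf B$ is the sum of $\prod_{\{u,v\}\in P}B_{uv}$ over
all perfect matchings $P$ of $[M]$. For $S\subseteq[M]$, the matrix $B-S$ is
obtained by deleting the rows and columns in $S$. The empty matrix has hafnian and
determinant $1$. Since
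\begin{equation}\label{perhaf}
\per A=\haf\begin{pmatrix}0&A\\A^{\tt T}&0\end{pmatrix},
\end{equation}
lower bounds for hafnians imply lower bounds for permanents.

\begin{definition}\label{def:rep}
Let the entries of the symmetric matrix $B$ be affine functions of $X$ and
possibly of other variables. We say that $B$ \emph{represents} $\detn$ if
$D(\haf B)=\det X$ for some differential operator $D$ with constant coefficients.
\end{definition}

The main case is $D=1$; other operators will be used only for $\HC_n$. By
comparing degrees, a matrix that represents $\detn$ has order $M\ge2n$.

We need the theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} in the
following form.

\begin{lemma}\label{lem:kst}
Let $0<\delta\le1$ and $n\ge h(2/\delta)^h$. Then every set of at least
$\delta n^2$ positions contains an $h$-grid.
\end{lemma}
\begin{proof}
Let the set have $d_i$ positions in row $i$. The function
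$d\mapsto\max(d-h,0)^h$ is convex, and $\delta n\ge2h$. Hence
\[
\sum_i\binom{d_i}{h}\ \ge\ \frac{n(\delta n-h)^h}{h!}
\ \ge\ n\Big(\frac\delta2\Big)^h\binom nh\ \ge\ h\binom nh .
\]
So some set of $h$ columns is counted by at least $h$ rows.
\end{proof}

\subsection{The Form of a Variable}

Introduce a variable $t_v$ for each node $v\in[M]$.

\begin{definition}
Let $\lambda_{e,uv}$ be the coefficient of $x_e$ in $B_{uv}$. The \emph{form} of
the position $e$ is
\[
\varphi_e=\sum_{u<v}\lambda_{e,uv}\,t_ut_v\ \in\ \F[t_1,\dots,t_M].
\]
Its nonzero terms are the \emph{occurrences} of $x_e$.
\end{definition}

For the matrix in (\ref{perhaf}), these correspond to the entries of $A$ that
involve $x_e$. For a projection, all their coefficients are $1$. The forms do not
depend on the constant entries. Put
\[
\mathcal T=\F[t_1,\dots,t_M]/(t_1^2,\dots,t_M^2).
\]

\subsection{Differential Identities}

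For a polynomial $g$ in $n^2$ variables, let $g(\varphi)$ and $g(\partial)$
denote its values at $(\varphi_e)$ and at $(\partial_e)$.

\begin{lemma}\label{lem:rel}
If $g(\varphi)=0$ in $\mathcal T$, then $g(\partial)\haf B=0$. If moreover $B$
represents $\detn$, then $g(\partial)\det X=0$.
\end{lemma}
\begin{proof}
The monomials $t_S=\prod_{v\in S}t_v$ form a basis of $\mathcal T$. Define a
linear map $H$ on $\mathcal T$ by $H(t_S)=\haf(B-S)$. By the chain rule,
\[
\partial_eH(t_S)=\sum_{u<v,\ u,v\notin S}\lambda_{e,uv}
\haf\big(B-(S\cup\{u,v\})\big)=H(\varphi_et_S).
\]
It follows that $g(\partial)H(1)=H(g(\varphi))=0$. The second statement holds
because $g(\partial)$ commutes with $D$.
\end{proof}

For a grid $G=I\times J$, let $\Delta_G$ be the minor on the rows $I$ and the
columns $J$, regarded as a polynomial in $n^2$ variables.

\begin{lemma}\label{lem:det}
If $h!\neq0$ in $\F$ and $G_1,\dots,G_s$ are disjoint $h$-grids, then
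$\Delta_{G_1}(\partial)\cdots\Delta_{G_s}(\partial)\det X\ne0$.
\end{lemma}
\begin{proof}
Let $G=\{i_1<\dots<i_h\}\times\{j_1<\dots<j_h\}$, and let $X'$ be obtained from
$X$ by deleting these rows and columns. By Laplace expansion, for each
permutation $\pi$ of $[h]$,
\[
\partial_{i_1j_{\pi(1)}}\cdots\partial_{i_hj_{\pi(h)}}\det X
=\pm\sgn(\pi)\det X',
\]
where the sign $\pm$ depends only on $G$. Thus
$\Delta_G(\partial)\det X=\pm h!\det X'$. Repeating this $s$ times gives
$\pm(h!)^s$ times a minor of $X$.
\end{proof}

\section{Degenerate Grids and Pieces}

\begin{definition}
Let $R\subseteq[M]$. A grid $G$ is \emph{$R$-degenerate} if the polynomial
$\Delta_G(\varphi)$ becomes zero when we set $t_v=0$ for all $v\in R$.
\end{definition}

\begin{lemma}\label{lem:cover}
Suppose that $B$ represents $\detn$ and $h!\ne0$ in $\F$. For each
$R\subseteq[M]$ there is a set of at most $2h|R|$ lines such that every
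$R$-degenerate $h$-grid meets one of them.
\end{lemma}
\begin{proof}
Let $G_1,\dots,G_s$ be a maximal family of disjoint $R$-degenerate $h$-grids.
Each monomial of each $\Delta_{G_a}(\varphi)$ contains some $t_v$ with $v\in R$.
If $s>|R|$, then each monomial of $\prod_a\Delta_{G_a}(\varphi)$ is divisible by
a square, so the product is zero in $\mathcal T$. This is impossible by
Lemmas~\ref{lem:rel} and~\ref{lem:det}. Hence $s\le|R|$. By maximality, the $2hs$
lines of $G_1,\dots,G_s$ have the required property.
\end{proof}

Next we describe a source of degenerate grids. Let
$v_1(e)<\dots<v_k(e)$ be the nodes that appear in $\varphi_e$. The \emph{shape} of
$e$ is the polynomial $Q(z_1,\dots,z_k)$ defined by
\[
\varphi_e=Q(t_{v_1(e)},\dots,t_{v_k(e)}).
\]
The elements of $[k]$ are the \emph{slots} of the shape.

\begin{definition}
A \emph{piece} is a set $P$ of positions of one shape, together with a partition
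of the slots into \emph{row slots}, \emph{column slots} and \emph{free slots},
such that for $e\in P$:
\begin{itemize}
\item if $a$ is a row slot, then $v_a(e)$ depends only on the row of $e$;
\item if $a$ is a column slot, then $v_a(e)$ depends only on the column of $e$.
\end{itemize}
For $e\in P$ we put $S_e=\{v_a(e): a\text{ is a free slot}\}$.
\end{definition}

\begin{lemma}\label{lem:piece}
Let the shape of the piece $P$ have at most $r$ terms. If $G\subseteq P$ is an
$(r+1)$-grid and $S_e\subseteq R$ for all $e\in G$, then $G$ is $R$-degenerate.
\end{lemma}
\begin{proof}
Set $t_v=0$ for $v\in R$, and consider the contribution of a term
$\lambda z_az_b$ of the shape to the matrix $(\varphi_{ij})_{(i,j)\in G}$. If $a$
or $b$ is free, the contribution is zero. Otherwise it is the product of a
function of $i$ and a function of $j$. So the matrix has rank at most $r$ over
the field $\F(t_1,\dots,t_M)$.
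\end{proof}

\section{A Lower Bound for Block Matrices}

The case $R=\emptyset$ already handles the most natural kind of reduction, which
replaces each row and each column of $X$ by a gadget. Let $A$ be a matrix of
variables and constants. We say that $A$ has \emph{block size $k$} if we can assign
$k$ rows of $A$ to each $i\in[n]$, and $k$ columns of $A$ to each $j\in[n]$, so that
$x_{ij}$ occurs only in the $k\times k$ block assigned to $i$ and $j$. There may be
any number of further rows and columns.

\begin{theorem}\label{thm:block}
Let $\F$ have characteristic $0$. If $\per A=\detn$ and $A$ has block size $k$,
then $k=\Omega((\log n)^{1/3})$.
\end{theorem}
\begin{proof}
Pass to the hafnian (\ref{perhaf}). Let $\mathbf t_i$ be the vector of variables
of the $k$ row nodes assigned to $i$, and $\mathbf t'_j$ that of the $k$ column
nodes assigned to $j$. Then $\varphi_{ij}=\mathbf t_i^{\tt T}K_{ij}\mathbf t'_j$
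for a $0$-$1$ matrix $K_{ij}$. Some matrix $K$ equals $K_{ij}$ for at least
$2^{-k^2}n^2$ positions. On a grid consisting of such positions, the matrix
$(\varphi_{ij})$ has rank at most $k$. By Lemma~\ref{lem:cover} there is no
$\emptyset$-degenerate $(k+1)$-grid. Therefore Lemma~\ref{lem:kst} gives
$n<(k+1)2^{(k^2+1)(k+1)}$.
\end{proof}

\section{Lower Bounds for General Matrices}

Let $r,\ell\ge1$ be integers, and let $\Lambda\subseteq\F$ have size $\ell$. Call
a position $e$ \emph{light} if $x_e$ has at most $r$ occurrences, and all their
coefficients are in $\Lambda$. Up to the end of Section~\ref{sec:random} we assume
that $B$ has order $M$ and represents $\detn$, and that at least $n^2/2$ positions
are light. Put
\begin{equation}\label{params}
h=r+1,\qquad q=2r,\qquad \varepsilon=\frac{n}{768\,hM},\qquad
\tau=\frac{\varepsilon}{q^2},\qquad \sigma=(2\ell r^2)^r .
\end{equation}
Then $0<\tau<\varepsilon<1$. A light position has at most $q$ slots, and the number
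of shapes of light positions is at most $\big(1+\ell\binom q2\big)^r\le\sigma$.

\subsection{A Decomposition into Spread Pieces}

\begin{definition}
A piece $P$ is \emph{spread} if for every $s\ge0$ and all sets
$T_1,\dots,T_n\subseteq[M]$ of size $s$, each of the two sets
\[
\{(i,j)\in P: T_i\subseteq S_{(i,j)}\}
\qquad\text{and}\qquad
\{(i,j)\in P: T_j\subseteq S_{(i,j)}\}
\]
has at most $(q\tau)^s|P|$ elements.
\end{definition}

\begin{lemma}\label{lem:extract}
Every nonempty set $U$ of light positions of one shape contains a spread piece
$P$ with $|P|\ge\tau^q|U|$.
\end{lemma}
\begin{proof}
For a piece $P$, let $b(P)$ be the number of its slots that are not free. Among
all pieces contained in $U$, choose one that maximizes $|P|\tau^{-b(P)}$. The set
$U$ with all slots free is a piece, so $|P|\ge\tau^{b(P)}|U|\ge\tau^q|U|$.

Let $T_1,\dots,T_n$ have size $s$. For a set $W$ of $s$ free slots, put
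\[
P_W=\big\{e=(i,j)\in P:\ \{v_a(e):a\in W\}=T_i\big\}.
\]
The nodes $v_a(e)$ increase with $a$. Hence on $P_W$ each $v_a(e)$ with $a\in W$ is
determined by the row of $e$. So $P_W$ is a piece in which the slots of $W$ have
become row slots, and maximality gives $|P_W|\le\tau^s|P|$. There are at most $q^s$
choices of $W$, and the sets $P_W$ cover
$\{(i,j)\in P:T_i\subseteq S_{(i,j)}\}$. The argument for columns is the same.
\end{proof}

\begin{coro}\label{cor:decomp}
There are at most $4\sigma\tau^{-q}$ spread pieces of light positions, no two
having a position in common, whose union $E$ has at least $n^2/4$ elements.
\end{coro}
\begin{proof}
As long as at least $n^2/4$ light positions are uncovered, at least
$n^2/(4\sigma)$ of them have the same shape. Apply Lemma~\ref{lem:extract} to
these. Each step covers at least $\tau^qn^2/(4\sigma)$ new positions.
\end{proof}

Fix these pieces. For $e\in E$, the set $S_e$ is taken with respect to the piece
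that contains $e$.

\subsection{A Random Set of Nodes}\label{sec:random}

\begin{lemma}\label{lem:random}
There is a set $R\subseteq[M]$ with the following property. For every set
$\mathcal L$ of at most $2h|R|$ lines, at least $\varepsilon^qn^2/8$ positions
$e\in E$ satisfy $S_e\subseteq R$ and lie on no line of $\mathcal L$.
\end{lemma}
\begin{proof}
Put each node in $R$ independently with probability $\varepsilon$. For $e\in E$,
let $Y_e=\varepsilon^{-|S_e|}$ if $S_e\subseteq R$, and $Y_e=0$ otherwise. Then
\[
\E\,Y_e=1,\qquad
\E\,Y_eY_{e'}=\varepsilon^{-|S_e\cap S_{e'}|}
\le\sum_{T\subseteq S_e\cap S_{e'}}\varepsilon^{-|T|}.
\]
For a line $L$, put $Y_L=\sum_{e\in E\cap L}Y_e$.

Let $\mu_i(s)$ be the maximum, over sets $T$ of $s$ nodes, of the number of
$e'\in E$ in row $i$ with $T\subseteq S_{e'}$. (It is zero if $s>M$.) Choose a
maximizing set $T_i$ for each row, and apply spreadness to each piece. This gives
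\[
\sum_{i=1}^n\mu_i(s)\le(q\tau)^s|E|\le(q\tau)^sn^2 .
\]
A row has $n$ positions, and $S_e$ has at most $\binom qs$ subsets of size $s$.
Therefore
\[
\sum_{\text{rows }L}\E\,Y_L^2
\le\sum_{i=1}^n n\sum_{s=0}^q\binom qs\varepsilon^{-s}\mu_i(s)
\le n^3\Big(1+\frac{q\tau}{\varepsilon}\Big)^q
= n^3\Big(1+\frac1q\Big)^q\le3n^3 .
\]
The same bound holds for the columns. Now consider
\[
Z=\sum_{e\in E}Y_e-\frac1{96n}\sum_{\text{lines }L}Y_L^2-48\,hn\,|R| .
\]
Since $\E|R|=\varepsilon M=n/(768h)$, we have
$\E\,Z\ge n^2/4-n^2/16-n^2/16=n^2/8$. Fix $R$ with $Z\ge n^2/8$.

Every real $y$ satisfies $y\le y^2/(96n)+24n$. So if $|\mathcal L|\le2h|R|$, then
\[
\sum_{e\in E}Y_e-\sum_{L\in\mathcal L}Y_L\ \ge\ Z\ \ge\ n^2/8 .
\]
Thus the $Y_e$ of the positions outside the lines of $\mathcal L$ add up to at
least $n^2/8$. Each of them is at most $\varepsilon^{-q}$, and is zero unless
$S_e\subseteq R$.
\end{proof}

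\begin{theorem}\label{thm:tradeoff}
Suppose that $(r+1)!\ne0$ in $\F$, and that a matrix $B$ of order $M$ represents
$\detn$. Suppose that at least half of the variables of $X$ have at most $r$
occurrences each, with all coefficients in a common set of size $\ell$. Then
\[
n<\big(56\,r\ell M/n\big)^{21r^2},
\qquad\text{that is,}\qquad
M>\frac{n^{1+1/(21r^2)}}{56\,r\ell}.
\]
\end{theorem}
\begin{proof}
Take $R$ from Lemma~\ref{lem:random}, and take the lines $\mathcal L$ given for
this $R$ by Lemma~\ref{lem:cover}. By Corollary~\ref{cor:decomp}, some piece
contains at least $\delta n^2$ positions $e$ that satisfy $S_e\subseteq R$ and lie
on no line of $\mathcal L$, where
\[
\delta=\frac{(\varepsilon\tau)^q}{32\,\sigma}.
\]
An $h$-grid made of such positions would be $R$-degenerate by
Lemma~\ref{lem:piece}, and would meet no line of $\mathcal L$. So there is no such
grid, and Lemma~\ref{lem:kst} gives $n<h(2/\delta)^h$.

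Put $w=56\,r\ell M/n$. We have $h\le2r$ and $M\ge n$, so
$q/\varepsilon\le3072\,r^2M/n\le w^2$ and $64\sigma\le w^{2r}$. By (\ref{params}),
\[
2/\delta=64\,\sigma\,(q/\varepsilon)^{2q}\le w^{2r}w^{8r}=w^{10r}.
\]
Hence $n<2r\,w^{20r^2}\le w^{21r^2}$.
\end{proof}

Taking $M=2m$ and $\ell=1$ gives a polynomial gap when the number of occurrences
is bounded.

\begin{coro}\label{cor:read}
Let $\F$ have characteristic $0$. Let $A$ be an $m\times m$ matrix of variables
and constants in which each variable occurs at most $r$ times. If $\per A=\detn$,
then $m>n^{1+1/(21r^2)}/(112\,r)$.
\end{coro}

\subsection{A Superlinear Lower Bound in Characteristic 0}

\begin{lemma}\label{lem:hc}
Let $\F$ have characteristic $0$. Write $\HC_{2n}$ in variables $y_{uv}$, and put
$x_{ij}=y_{i,n+j}$ for $i,j\in[n]$. Then $\det X=D(\HC_{2n})$ for a differential
operator $D$ with constant coefficients.
\end{lemma}
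\begin{proof}
For a permutation $\rho$ of $[n]$, let
$D_\rho=\prod_j\partial/\partial y_{n+j,\rho(j)}$. In a Hamiltonian cycle that
contains all the arcs $n+j\to\rho(j)$, the other arcs are $i\to n+\pi(i)$ for a
permutation $\pi$. These arcs form a Hamiltonian cycle exactly when $\rho\pi$ is an
$n$-cycle. For a given $\pi$ there are $(n-1)!$ such $\rho$, each of sign
$(-1)^{n-1}\sgn(\pi)$. Hence
\[
\sum_\rho\sgn(\rho)D_\rho(\HC_{2n})=(-1)^{n-1}(n-1)!\,\det X .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Over a field of characteristic $0$, both $\pc(\detn)$ and $\pc(\HC_n)$ are
\[
\Omega\Big(n\Big(\frac{\log n}{\log\log n}\Big)^{1/4}\Big).
\]
The same bound holds for projections of the hafnian. The implied constant is
absolute.
\end{theorem}
\begin{proof}
Let a matrix $B$ of variables and constants represent $\detn$, and write its order
as $M=Cn$, where $C\ge2$. It has fewer than $C^2n^2/2$ entries above the diagonal.
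So at least half of the variables of $X$ have at most $r=\lfloor C^2\rfloor$
occurrences. Theorem~\ref{thm:tradeoff} with $\ell=1$ gives
\[
\log n<21\,C^4\log(56\,C^3).
\]
If $C^4\le\log n$, then $\log(56C^3)=O(\log\log n)$. So in every case
$C^4=\Omega(\log n/\log\log n)$.

By (\ref{perhaf}), this proves the theorem for $\detn$. By Lemma~\ref{lem:hc}, it
also proves it for $\HC_{2n}$. Finally $\HC_{2n}$ is a projection of $\HC_{2n+1}$:
split one vertex into two, one receiving its incoming arcs and the other its
outgoing arcs, and join them by an arc of weight $1$.
\end{proof}

\begin{remark}
The proof applies equally if entries $-x_{ij}$ are allowed, as in P\'olya's
problem. One takes $\ell=2$.
\end{remark}

\section{Linear-Size Projections in Positive Characteristic}

We view a square matrix as a weighted digraph. Its permanent is the total weight
of the cycle covers.

\subsection{Coupling Arcs}

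The next lemma is Valiant's coupling construction~\cite{Val}; see
also~\cite[Chapter 2]{Bur}. We include the verification.

\begin{lemma}\label{lem:couple}
Let $\F$ have characteristic other than $2$. Let $e_1,e_1',\dots,e_s,e_s'$ be
distinct arcs of weight $1$ in a weighted digraph, where loops are allowed. By
subdividing these arcs and adding arcs of constant weight, with $3s$ new nodes in
all, we can obtain a digraph whose permanent is the total weight of those cycle
covers of the original digraph that contain, for each $a$, both or neither of
$e_a,e_a'$.
\end{lemma}
\begin{proof}
For each pair $u\to v$, $u'\to v'$, add three nodes $1,2,3$. Replace the two arcs by
paths $u\to1\to v$ and $u'\to3\to v'$ with all weights $1$. Join the new nodes
according to the matrix
\[
K=\begin{pmatrix}-1&1&1/2\\ 1&1&-1/2\\ -1&1&1/2\end{pmatrix}.
\]
Fix which of the four outer arcs are used. The inner arcs then contribute the
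permanent of the matrix obtained from $K$ by deleting the columns of the nodes
entered from outside and the rows of the nodes left towards the outside. There is no
contribution unless equally many rows and columns are deleted. If none is deleted,
we get $\per K=1$. If one row and one column from $\{1,3\}$ are deleted, we get $0$
in all four cases. If two of each are deleted, we get $K_{22}=1$.
\end{proof}

A \emph{star} has a center and some leaves. Each leaf has a loop, and is joined to
the center by an arc in each direction. All weights are $1$ unless we say
otherwise. A cycle cover of a star \emph{selects} one leaf, which forms a $2$-cycle
with the center, and uses the loops at all other leaves.

\subsection{The Dichotomy}

\begin{lemma}\label{lem:charp}
Let $\F$ have characteristic $p>2$, and let $n\ge2$. Then $\pc(\detn)\le(5p-4)n$
and $\pc(\HC_n)\le(5p+1)n$.
\end{lemma}
\begin{proof}
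For an integer $k$, take nodes $(i,a)\in[n]\times[k]$ and arcs $(i,a)\to(j,a)$ of
weight $x_{ij}$. Add an extra loop of weight $1$ at each $(i,a)$. For each $i$ add a
star with $k$ leaves, and couple the loop at its $a$-th leaf with the extra loop at
$(i,a)$. The digraph produced by Lemma~\ref{lem:couple} has $(5k+1)n$ nodes. It has
no parallel arcs, and its weights are variables and constants.

If the $i$-th star selects the leaf $c_i$, then the nodes $(i,c_i)$ are exactly the
ones to be covered by variable arcs. Such a cover is a permutation $\pi$ with
$c_{\pi(i)}=c_i$ for all $i$. If $\cyc(\pi)$ is the number of cycles of $\pi$, the
permanent is therefore
\[
\sum_\pi k^{\cyc(\pi)}\prod_ix_{i\pi(i)} .
\]
For the determinant, take $k=p-1$, and give weight $-1$ to all arcs leaving the
centers. The coefficient of $\pi$ becomes $(-1)^{n+\cyc(\pi)}=\sgn(\pi)$. For
$\HC_n$, take $k=p$, and force $c_1=1$ by removing the other arcs that leave the
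first center. The coefficient becomes $p^{\cyc(\pi)-1}$, which is $1$ for an
$n$-cycle and $0$ otherwise.
\end{proof}

\begin{remark}
In this construction for $\detn$, every $p$-grid is $\emptyset$-degenerate. This is
consistent with Lemma~\ref{lem:cover} because $p!=0$. Each variable occurs $p-1$
times, so the hypothesis $(r+1)!\ne0$ of Theorem~\ref{thm:tradeoff} is exactly the
right one.
\end{remark}

\begin{theorem}\label{thm:dichotomy}
We have $\pc(\detn)=O(n)$ over $\F$ if and only if $\F$ has positive
characteristic. In characteristic $p>0$, for all $n\ge n_0(p)$,
\[
\sqrt{(p-1)/2}\;n\le\pc(\detn)\le5pn .
\]
If the characteristic is not $2$, then also $\pc(\HC_n)=O(n)$ if and only if the
characteristic is positive.
\end{theorem}
\begin{proof}
In characteristic $2$ the determinant is the permanent. In view of
Theorem~\ref{thm:main} and Lemma~\ref{lem:charp}, only the lower bound in
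characteristic $p$ remains. Let $\pc(\detn)=cn$, where $c\ge1$, and suppose
$2c^2<p-1$. In an optimal matrix, at least half of the variables occur at most
$r=\lfloor2c^2\rfloor$ times. Since $r+1<p$, Theorem~\ref{thm:tradeoff} applies with
$M=2cn$ and $\ell=1$. It gives $n<(112\,p^{3/2})^{21p^2}$.
\end{proof}

\renewcommand{\refname}{References}
\begin{thebibliography}{99}

\bibitem{Agr} M. Agrawal. Determinant versus permanent.
\emph{Proceedings of the International Congress of Mathematicians}, Madrid, 2006.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang. Improved bounds for the
sunflower lemma. \emph{Annals of Mathematics} 194 (2021).

\bibitem{Bur} P. B\"urgisser. \emph{Completeness and Reduction in Algebraic
Complexity Theory}. Springer, 2000.

\bibitem{CCL} J.-Y. Cai, X. Chen and D. Li. A quadratic lower bound for the
permanent and determinant problem over any characteristic $\ne2$. STOC 2008.

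\bibitem{Cyg} M. Cygan, J. Nederlof, M. Pilipczuk, M. Pilipczuk, J. M. M. van Rooij
and J. O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in
single exponential time. FOCS 2011.

\bibitem{GPW} M. G\"o\"os, T. Pitassi and T. Watson. Query-to-communication lifting
for BPP. FOCS 2017.

\bibitem{Gro} J. A. Grochow. Monotone projection lower bounds from extended
formulation lower bounds. \emph{Theory of Computing} 13 (2017). arXiv:1510.08417.

\bibitem{HGJ} R. Houston, A. P. Goucher and N. Johnston. A new formula for the
determinant and bounds on its tensor and Waring ranks. arXiv:2301.06586.

\bibitem{HJ} P. Hrube\v{s} and P. S. Joglekar. On read-$k$ projections of the
determinant. STACS 2025.

\bibitem{JCK} J.-H. Ju, H. Choi and T. Kim. Improved upper bounds for the rank of
the determinant tensor via Glynn's formula. arXiv:2610.18394.

\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an. On a problem of
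K. Zarankiewicz. \emph{Colloquium Mathematicum} 3 (1954).

\bibitem{KZ} A. Kupavskii and D. Zakharov. Spread approximations for forbidden
intersections problems. \emph{Advances in Mathematics} 445 (2024).

\bibitem{MM} M. Marcus and H. Minc. On the relation between the determinant and the
permanent. \emph{Illinois Journal of Mathematics} 5 (1961).

\bibitem{MR} T. Mignon and N. Ressayre. A quadratic bound for the determinant and
permanent problem. \emph{International Mathematics Research Notices} (2004).

\bibitem{OAI} OpenAI. A cubic lower bound for border determinantal complexity of
the permanent. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PF} N. Pippenger and M. J. Fischer. Relations among complexity measures.
\emph{Journal of the ACM} 26 (1979).

\bibitem{Polya} G. P\'olya. Aufgabe 424. \emph{Archiv der Mathematik und Physik}
20 (1913).

\bibitem{Ryser} H. J. Ryser. \emph{Combinatorial Mathematics}. Mathematical
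Association of America, 1963.

\bibitem{Sha} S. M. Shafiei. Apolarity for determinants and permanents of generic
matrices. \emph{Journal of Commutative Algebra} 7 (2015).

\bibitem{Shesh} K. Sheshadri. Cubic lower bounds for the permanent in odd
characteristic, for Pfaffian representations, and for polynomial entries.
arXiv:2610.40484.

\bibitem{Szego} G. Szeg\H{o}. Zu Aufgabe 424. \emph{Archiv der Mathematik und
Physik} 21 (1913).

\bibitem{Val} L. G. Valiant. Completeness classes in algebra. STOC 1979.

\end{thebibliography}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{lemma}{0}
\setcounter{theorem}{0}

We show that $\pc(\detn)$ is subquadratic over every field. We may assume that
the characteristic is not $2$. The first lemma is a standard consequence of
coupling.

\begin{lemma}\label{lem:circuit}
Let $\Gamma$ be a digraph on $N$ nodes, without parallel arcs, whose weights are
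variables and constants. Let $e_1,\dots,e_k$ be arcs of weight $1$. For a cycle
cover $C$, let $z(C)\in\{0,1\}^k$ record which of them are used. Suppose that a
Boolean circuit of size $s$ computes two bits $\alpha(z)$ and $\beta(z)$. Then
\[
\sum_{C:\ \alpha(z(C))=1}(-1)^{\beta(z(C))}\,\mathrm{weight}(C)
\]
is a projection of a permanent of order $N+O(k+s)$.
\end{lemma}
\begin{proof}
We may assume that all gates are NAND gates. For a gate with inputs $z_1,z_2$ and
output $y$, introduce bits $b_{00},b_{01},b_{10},b_{11}$, and require exactly one
true bit in each of the lists
\[
(b_{00},b_{01},b_{10},b_{11}),\quad (z_1,b_{00},b_{01}),\quad
(z_2,b_{00},b_{10}),\quad (y,b_{11}).
\]
Given $z_1,z_2$, there is a unique solution, and $y$ has the correct value. Add the
list consisting of the output $\alpha$ alone.

Represent a bit that appears $d$ times in the lists by a directed cycle of length
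$d+2$ with a loop at each node. Its two covers, the long cycle and the loops, stand
for true and false. Represent a list by a star with a leaf for each member. Couple
each arc leaving a center with a separate arc on the cycle of the corresponding
bit. Couple each $e_i$ with a further arc on the cycle of the $i$-th input. Finally,
give weight $-1$ to an uncoupled arc on the cycle of $\beta$. All other new weights
are $1$. Lemma~\ref{lem:couple} completes the proof.
\end{proof}

Let $b=\lceil16\sqrt n\rceil$. A \emph{round} is a pair of maps $f,g:[n]\to[b]$. It
places the position $(i,j)$ in the \emph{cell} $(f(i),g(j))$ of that round. Given a
sequence of rounds and a permutation $\pi$, we process the positions $(i,\pi(i))$
greedily. In each round, every remaining position that shares its cell with no other
remaining position is \emph{assigned} to that cell and removed.

\begin{lemma}\label{lem:hash}
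There is a sequence of $O(\log^2n)$ rounds that assigns all $n$ positions of every
permutation.
\end{lemma}
\begin{proof}
Take $\lfloor\log_2n\rfloor+1\le n$ phases, each consisting of
$T=\lceil3\log_2n\rceil+2$ independent uniformly random rounds. Let $S$ be a set of
$k\ge1$ positions, no two on a line. In one round their cells are independent and
uniform. Call the round bad for $S$ if more than $k/2$ elements of $S$ share a cell
with another one. In that case, when the elements are placed one at a time, more than
$k/4$ of them land in an occupied cell. So a round is bad with probability at most
$2^k(n/b^2)^{k/4}\le2^{-k}$.

The probability that some phase has all its rounds bad for some $S$ is at most
$n\sum_{k\ge1}(n^22^{-T})^k<1$. Fix rounds for which this does not happen. A position
that is alone in its cell stays alone when others are removed. Hence every phase
removes at least half of the positions remaining at its start.
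\end{proof}

\begin{theorem}
Over every field, $\pc(\detn)\le n^{3/2}(\log n)^{O(1)}$.
\end{theorem}
\begin{proof}
Fix the rounds of Lemma~\ref{lem:hash}. For each cell $(a,a')$ of each round $(f,g)$,
build a separate digraph with a hub $o$, nodes $u_i$ for $i\in f^{-1}(a)$, and nodes
$v_j$ for $j\in g^{-1}(a')$. Every node has a loop of weight $1$. The arcs $o\to u_i$
and $v_j\to o$ have weight $1$, and the arc $u_i\to v_j$ has weight $x_{ij}$. A cycle
cover of this digraph either consists of loops, or uses a single triangle and thereby
chooses one position in the cell. Each round contributes $b^2+2bn$ nodes. So the union
$\Gamma$ of these digraphs has $O(n^{3/2}\log^2n)$ nodes.

Apply Lemma~\ref{lem:circuit} to the arcs $o\to u_i$ and $v_j\to o$. Their bits tell
which position, if any, is chosen in each cell. Let $\alpha$ test that exactly $n$
cells choose a position, that these positions form a permutation $\pi$, and that each
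is chosen in the cell to which the greedy process assigns it. Let $\beta$ be the parity
of $\pi$. Every permutation arises from exactly one accepted cover, so the sum in
Lemma~\ref{lem:circuit} is $\det X$.

It remains to bound the circuit size. A multitape Turing machine, given the tables of
the rounds and the labels of the arcs, lists the chosen positions in one scan. It can
test that they form a permutation, and carry out each round, with a constant number of
merge sorts. One more merge sort counts the inversions of $\pi$. The total time is
$n^{3/2}(\log n)^{O(1)}$. By Pippenger and Fischer~\cite{PF}, a multitape machine
running in time $t$ is simulated by circuits of size $O(t\log t)$. We fix the tables and
labels as constant inputs, and the theorem follows.
\end{proof}

\end{document}
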